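\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\H{\mathcal{H}}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}
\title{Non-existence of minimizers for non-monotone spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a continuous functional of finitely many eigenvalues of the Dirichlet Laplacian need not have a minimizer among the quasi-open subsets of $\R^N$ of unit measure. Thus monotonicity cannot be removed from the known existence theorems, and the set of attainable eigenvalues is in general not closed. The example exists in every sufficiently large dimension, is convex and piecewise linear, and involves three eigenvalues. It comes from a sharp inequality for eigenvalue ratios which is saturated by a ball with a semi-permeable inner wall, and by no set. For subsets of a cylinder, we show that closedness fails in every dimension, already for the first three eigenvalues.
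\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{problem}
\inf\Big\{\F\big(\la_1(\Om),\dots,\la_k(\Om)\big):\ \Om\subseteq\R^N \hbox{ quasi-open},\ |\Om|=1\Big\}\,,
\end{equation}
where $\la_i(\Om)$ are the eigenvalues of the Dirichlet Laplacian, when $\F$ is not assumed to be monotone. For monotone functionals the existence theory is complete. Buttazzo and Dal Maso~\cite{BDM93} treated the subsets of a bounded region, and the restriction to a bounded region was removed by Mazzoleni and Pratelli~\cite{MP} and, for $\F=\la_k$, by Bucur~\cite{Bucur}.

\begin{theorem}[Mazzoleni--Pratelli]\label{monotone}
If $\F:\R^k\to\R$ is lower semicontinuous and increasing in each variable, then~\eqref{problem} has a bounded solution.
\end{theorem}

The role of monotonicity is easy to explain. A minimizing sequence may develop many small holes, whose effect in the limit is a nonnegative potential. Erasing the potential gives back a set and lowers all the eigenvalues, which is harmless only if $\F$ is increasing. Many classical functionals are not increasing, in particular the ratios of eigenvalues, and it is observed in~\cite{MP} that Theorem~\ref{monotone} says nothing about them.

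Existence without monotonicity is a question about the \emph{attainable set}
\[
\E_k:=\Big\{\big(\la_1(\Om),\dots,\la_k(\Om)\big):\ \Om\subseteq\R^N \hbox{ quasi-open},\ |\Om|=1\Big\}\,.
\]
If $\E_k$ is closed, then every coercive lower semicontinuous $\F$ has a minimizer. If it is not, then the distance from a missing limit point has none. For integral functionals of the solution of a Dirichlet problem, non-existence is classical~\cite{BDM91}. Finitely many eigenvalues, however, carry very little information, and one may hope that a potential can always be traded for a set with the same first $k$ eigenvalues. Bucur, Buttazzo and Figueiredo~\cite{BBF} proved closedness for $k=2$. To our knowledge the question has since remained open for $k\geq 3$; see~\cite{BB,Bu,H} for discussions, and~\cite{BNP,LY} for the shape of the attainable sets. The non-monotone problems which have been solved point to a positive answer, since their optimizers are sets. This is so for the theorem of Ashbaugh and Benguria~\cite{AB} that the ball $B$ maximizes $\la_2/\la_1$, and for its recent extensions~\cite{HSZZ,LTZ}.

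We show that the answer is negative, and that existence fails arbitrarily close to the Ashbaugh--Benguria point.

\begin{maintheorem}[Non-existence in $\R^N$]\label{main}
For every sufficiently large $N$ there exist an index $n\geq 3$ and a number $a_0<\la_2(B)/\la_1(B)$ with the following property. For every $a\in\big(a_0,\la_2(B)/\la_1(B)\big)$, the supremum
\begin{equation}\label{ratioproblem}
S:=\sup\bigg\{\frac{\la_n(\Om)}{\la_1(\Om)}:\ \Om\subseteq\R^N\hbox{ quasi-open},\ |\Om|=1,\ \frac{\la_2(\Om)}{\la_1(\Om)}\geq a\bigg\}
\end{equation}
is finite and is not attained. Moreover, problem~\eqref{problem} has no solution for
\[
\F=\la_1-\min\Big\{\frac{\la_2}{a},\,\frac{\la_n}{S}\Big\}\,,
\]
and $\E_k$ is not closed for any $k\geq n$.
\end{maintheorem}

We will identify $S$: it is the value of $\la_n/\la_1$ for the ball with a weak potential spread uniformly on an inner sphere, which we call a \emph{wall}. The idea is the following. In high dimension, the eigenfunctions of the ball with two radial nodal regions are, deep inside the ball, much larger than the ground state. Hence the cheapest way to raise their eigenvalue, in terms of $\la_2/\la_1$, is to act on one well-chosen inner sphere and leave the boundary alone. To prove this against all competitors, we multiply the first eigenfunction of an arbitrary set by quotients of eigenfunctions of the ball with the wall. Such test functions, and the choice of their center, go back to~\cite{AB,We}. In place of the rearrangements of~\cite{AB} we use an exact identity of Picone type. It produces a nonnegative remainder which, for large $N$, absorbs the error due to the lack of orthogonality. No regularity of the competitor is needed.

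In a bounded region the phenomenon appears in every dimension, and with three eigenvalues only.

\begin{maintheorem}[Three eigenvalues in a cylinder]\label{box}
Let $N\geq2$ and $D=(0,\pi)\times\omega$, where $\omega\subseteq\R^{N-1}$ is a bounded connected open set with $\la_2(\omega)-\la_1(\omega)\geq 15$. Then the set
\[
\Big\{\big(\la_1(\Om),\la_2(\Om),\la_3(\Om)\big):\ \Om\subseteq D\hbox{ quasi-open},\ |\Om|>0\Big\}
\]
is not closed. In particular, some quadratic polynomial in $\la_1,\la_2,\la_3$ has no minimizer among the quasi-open subsets of $D$.
\end{maintheorem}

For instance, $D$ can be the rectangle $(0,\pi)\times(0,1)$. Let us also say what is not proved here. The dimension threshold in Theorem~\ref{main} is not computed, and $n$ grows with $N$. We do not decide whether $\E_k$ is closed in the whole of $\R^2$ or $\R^3$, nor whether a single ratio $\la_k/\la_1$ always has a maximizer.

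Section~\ref{prelim} collects the notation and the known facts that we use. Theorem~\ref{main} is proved in Section~\ref{secA}, and Theorem~\ref{box} in Section~\ref{secB}.

\subsection{Notations and preliminaries}\label{prelim}

For a quasi-open set $\Om$ of finite measure, $H^1_0(\Om)$ is the space of the functions of $H^1(\R^N)$ which vanish quasi-everywhere outside $\Om$, see~\cite{BB}. It is stable under multiplication by bounded Lipschitz functions. We use the min-max principle in the following form: $\la_j(\Om)<\la$ if and only if $\int|\nabla z|^2-\la z^2$ is negative definite on some $j$-dimensional subspace of $H^1_0(\Om)$.

Let $D$ be a bounded open set, $\Sigma\subseteq D$ a sphere or a hyperplane section, and $\alpha\geq0$. The eigenvalues of \emph{$D$ with a wall of strength $\alpha$ on $\Sigma$} are those of the form
\[
\int_D|\nabla z|^2+\alpha\int_\Sigma z^2\,d\H^{N-1}\,,\qquad z\in H^1_0(D)\,.
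\]
The next result is a special case of the density of sets among capacitary measures, see~\cite{DMM} and~\cite{BB}.

\begin{theorem}\label{density}
There are open sets $\Om_i\subseteq D$ such that, for every $j$, $\la_j(\Om_i)$ converges to the $j$-th eigenvalue of $D$ with the wall.
\end{theorem}

From now on $B$ is the ball of radius one centered at the origin, $r=|x|$, and $\nu=N/2-1$. We write $j_{\mu,m}$ for the $m$-th positive zero of the Bessel function $J_\mu$. The eigenvalues of $B$ are the numbers $j_{\nu+l,m}^2$ with $l\geq0$ and $m\geq1$. The eigenfunctions are $r^{-\nu}J_{\nu+l}(j_{\nu+l,m}r)\,Y$, with $Y$ a spherical harmonic of degree $l$. We need the following facts, for $\mu>0$ (see~\cite[Chapter~XV]{Wa} and~\cite[\S10.21]{NIST}). First,
\begin{equation}\label{product}
J_\mu(z)=\frac{(z/2)^\mu}{\Gamma(\mu+1)}\prod_{m\geq1}\Big(1-\frac{z^2}{j_{\mu,m}^2}\Big)\,,\qquad \sum_{m\geq1}\frac1{j_{\mu,m}^2}=\frac1{4(\mu+1)}\,,\qquad j_{\mu,1}>\mu\,.
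\end{equation}
Second, $\partial_\mu\log j_{\mu,m}=2\int_0^\infty K_0(2j_{\mu,m}\sinh s)e^{-2\mu s}\,ds$. Since $K_0$ is positive and decreasing,
\begin{equation}\label{watson}
j_{\mu,m}\hbox{ increases with }\mu\,,\qquad j_{\mu,1}/j_{\mu,m}\hbox{ is nondecreasing in }\mu\,.
\end{equation}
Third, there are constants $0<\kappa_1<\kappa_2<\kappa_3$ such that, for $m=1,2,3$ and $\mu\to\infty$,
\begin{equation}\label{airy}
j_{\mu,m}=P_m(\mu)+O(\mu^{-1})\,,\qquad P_m(\mu):=\mu+\kappa_m\mu^{1/3}+\tfrac3{10}\kappa_m^2\mu^{-1/3}\,.
\end{equation}

Two kinds of constants will appear, and both may change from line to line. The positive constants $c$ and $A$, and those implied by $O(\cdot)$, are \emph{absolute}. Thus $\nu^A$ stands for a quantity which grows at most polynomially with the dimension. The constant $C$ may depend on $N$ in any way, but \emph{not} on the strength of the wall and \emph{not} on the set $\Om$.

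\section{Proof of Theorem~\ref{main}}\label{secA}

The theorem is a consequence of the following sharp inequality.

\begin{prop}\label{key}
For every sufficiently large $N$ there exist $n\geq3$, $\alpha_0>0$ and a smooth function $\sigma:[0,\alpha_0]\to(0,1/2)$ with the following properties. Let $\la_j^\alpha$ be the eigenvalues of $B$ with a wall of strength $\alpha$ on $\{r=\sigma(\alpha)\}$, and let $R_j(\alpha):=\la_j^\alpha/\la_1^\alpha$. Then $R_2$ and $R_n$ are continuous, $R_2$ is strictly decreasing, and for $0<\alpha\leq\alpha_0$ no quasi-open set $\Om$ of finite positive measure satisfies both
\begin{equation}\label{both}
\frac{\la_2(\Om)}{\la_1(\Om)}\geq R_2(\alpha)\qquad\hbox{and}\qquad\frac{\la_n(\Om)}{\la_1(\Om)}\geq R_n(\alpha)\,.
\end{equation}
\end{prop}

We first deduce the theorem, and then devote the rest of the section to the proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
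Set $a_0=R_2(\alpha_0)$, so that $a=R_2(\alpha)$ for some $\alpha\in(0,\alpha_0)$. By Proposition~\ref{key}, every competitor in~\eqref{ratioproblem} has $\la_n/\la_1<R_n(\alpha)$. If $\alpha'<\alpha$, then $R_2(\alpha')>a$. Hence Theorem~\ref{density} provides, after rescaling, competitors for which $\la_n/\la_1$ tends to $R_n(\alpha')$. Letting $\alpha'\nearrow\alpha$ we find that $S=R_n(\alpha)$, and that $S$ is not attained. It also follows that $\F>0$ on every set.

Let now $\Om_i\subseteq B$ be given by Theorem~\ref{density} for the wall of strength $\alpha$. Their measures are bounded above, and they are bounded below by the Faber--Krahn inequality. So, up to a subsequence, all the eigenvalues of the sets $|\Om_i|^{-1/N}\Om_i$ converge to positive limits, and the limits satisfy $\la_2=a\la_1$ and $\la_n=S\la_1$. Therefore the infimum of $\F$ is zero, and for $k\geq n$ the limit of the first $k$ eigenvalues does not belong to $\E_k$.
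\end{proof}

\subsection{The eigenfunctions of the ball in high dimension}\label{subball}

In this subsection there is no wall, and $N$ is large. We start by choosing the index $n$.

\begin{lemma}\label{isolated}
There exists $\ell\in\{1,2\}$ such that $|j_{\nu+\ell,2}^2-j_{\nu+l,m}^2|\geq2$ for all $(l,m)\neq(\ell,2)$.
\end{lemma}
\begin{proof}
All the zeros exceed $\nu$, so it is enough to separate them from $j_{\nu+\ell,2}$ by $c\nu^{-2/3}$. For $m\geq2$ this follows from~\eqref{watson} and~\eqref{airy}, for both values of $\ell$. For $m=1$, define $s_\ell=O(\nu^{1/3})$ by $P_1(\nu+s_\ell)=P_2(\nu+\ell)$. For $\mu=\nu+O(\nu^{1/3})$ one has $P_m'(\mu)=1+\frac{\kappa_m}3\nu^{-2/3}+O(\nu^{-4/3})$, hence
\[
s_2-s_1=1+\frac{\kappa_2-\kappa_1}3\,\nu^{-2/3}+O(\nu^{-4/3})\,.
\]
Thus one of $s_1,s_2$ has distance at least $c\nu^{-2/3}$ from the integers, and we choose $\ell$ accordingly. By~\eqref{airy}, the required separation holds for the two integers $l$ adjacent to $s_\ell$. By~\eqref{watson}, it then holds for all $l$.
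\end{proof}

We put $j_*:=j_{\nu+\ell,2}$, and we let $n-1$ be the number of eigenvalues of $B$ smaller than $j_*^2$, counted with multiplicity. Let $U>0$ be the first eigenfunction of $B$, with unit $L^2$ norm. Let $g$ and $f$ be the multiples of
\[
\frac{J_{\nu+1}(j_{\nu+1,1}r)}{J_\nu(j_{\nu,1}r)}\qquad\hbox{and}\qquad\frac{J_{\nu+\ell}(j_*r)}{J_\nu(j_{\nu,1}r)}
\]
normalized by $g(1)=1$ and by $f(r)/r^\ell\to1$ as $r\to0$. Any such quotient $h$ of radial profiles is smooth on $[0,1]$ and solves
\begin{equation}\label{ode}
h''+\Big(\frac{N-1}r+\frac{2U'}U\Big)h'+\Big(\La-\frac{l(l+N-2)}{r^2}\Big)h=0\,,
\end{equation}
where $\La$ is the difference of the two eigenvalues. Letting $r\to1$ gives
\begin{equation}\label{endpoint}
h'(1)=0\,,\qquad 3h''(1)=\big(l(l+N-2)-\La\big)h(1)\,.
\end{equation}

\begin{lemma}\label{profiles}
There exists $b$ with $c\nu^{1/3}\leq b\leq A\nu^{1/3}$ such that, on $(0,1)$,
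\begin{gather}
\Big|\frac{U'}U+\frac1{1-r}\Big|\leq\nu^A\,,\qquad 1-g^2\geq c(1-r)^2\,,\label{Ug}\\
\frac{|f|}r+|f'|+|f''|\leq\nu^Ae^{-br^2}\,.\label{fbound}
\end{gather}
Moreover $j_{\nu+1,1}^2-j_{\nu,1}^2\geq N+5$. Finally, there exist $t_0\in(0,8\nu^4]$ and $r_0\in(0,1/2)$ such that $\Phi_0:=1-g^2+t_0\big(f(1)^2-f^2\big)$ satisfies
\begin{equation}\label{Phi0}
\Phi_0(r_0)=0\,,\qquad \Phi_0(r)\geq\nu^{-A}(r-r_0)^2(1-r)^2\quad\hbox{on }[0,1]\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $s=r^2$ and
\[
\eta_m=\frac{j_{\nu,1}^2}{j_{\nu,m}^2}\,,\qquad\xi_m=\frac{j_{\nu+1,1}^2}{j_{\nu+1,m}^2}\,,\qquad\zeta_m=\frac{j_*^2}{j_{\nu+\ell,m}^2}\,.
\]
Then $\eta_1=\xi_1=\zeta_2=1$, and $\xi_m,\zeta_m\geq\eta_m$ by~\eqref{watson}. By~\eqref{product} and~\eqref{airy}, the three sequences have sum $O(\nu)$, one has $1<\zeta_1\leq2$, and both $1-\eta_2$ and $1-\zeta_3$ exceed $c\nu^{-2/3}$. Moreover,
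\[
b:=\sum_m(\zeta_m-\eta_m)=\frac{j_*^2}{4(\nu+\ell+1)}-\frac{j_{\nu,1}^2}{4(\nu+1)}=\frac{\kappa_2-\kappa_1}2\,\nu^{1/3}+O(1)\,.
\]
Since $U$ is a multiple of $\prod(1-\eta_ms)$, the first estimate in~\eqref{Ug} follows.

\emph{The function $g$.} By~\eqref{product}, $g$ is a multiple of $r\prod_{m\geq2}(1-\xi_ms)/(1-\eta_ms)$. Hence
\[
g^2=s\exp\Big(2\sum_{i\geq1}c_i(1-s^i)\Big)\,,\qquad c_i=\frac1i\sum_{m\geq2}(\xi_m^i-\eta_m^i)\geq0\,,
\]
the series being convergent slightly beyond $s=1$. The condition $g'(1)=0$ reads $\sum2ic_i=1$. Therefore $rg'/g\geq1-r^2$, and so $g^2\leq se^{1-s}$, which gives the second estimate in~\eqref{Ug}. We also get $g''(1)\leq-2$, and by~\eqref{endpoint} this means $j_{\nu+1,1}^2-j_{\nu,1}^2\geq N+5$. For later use, note that $g^2$ is holomorphic in $s$ and bounded by $e^2$ for $|s|<1$, and that $g^2\leq0.6$ for $s\in[0,1/4]$.

\emph{The function $f$.} In the same way,
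\[
f=r^\ell\,\frac{1-\zeta_1s}{1-\eta_2s}\,\prod_{m\geq3}\frac{1-\zeta_ms}{1-\eta_ms}\,.
\]
On $[0,1]$ the fraction in front and its first two derivatives are bounded by $\nu^A$. The infinite product is positive and at most $\exp\big(-s\sum_{m\geq3}(\zeta_m-\eta_m)\big)\leq e^{2-bs}$, and the first two derivatives of its logarithm are bounded by $\nu^A$. This proves~\eqref{fbound}. For $0<s\leq1/4$ we can also write
\begin{equation}\label{logf}
\log f^2=\ell\log s-2\sum_{i\geq1}b_is^i\,,\qquad b_i=\frac1i\sum_m(\zeta_m^i-\eta_m^i)\geq0\,,\qquad b_1=b\,.
\end{equation}
Finally, $f(1/\nu)\geq\nu^{-2}\big(1-\nu^{-2}\sum\zeta_m\big)\geq\nu^{-2}/2$.

\emph{The function $\Phi_0$.} Let $t_0>0$ be the largest number for which $\Phi_0\geq0$ on $[0,1/2]$. Since $f(1)^2\leq\nu^Ae^{-2b}$, evaluating at $r=1/\nu$ gives $t_0\leq8\nu^4$. On $[1/2,1]$, by~\eqref{fbound} and $f'(1)=0$,
\[
t_0\big|f(1)^2-f^2\big|\leq\nu^Ae^{-b/2}(1-r)^2\,,
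\]
so that $\Phi_0\geq c(1-r)^2$ there. As also $\Phi_0(0)>0$, the function $\Phi_0$ vanishes at some $r_0\in(0,1/2)$.

On $(0,1/2]$ write $\Phi_0=K(1-e^\Psi)$, with $K=1+t_0f(1)^2-g^2\in[0.4,2]$ and $\Psi=\log(t_0f^2/K)\leq0$. Regard $\Psi$ as a function of $\tau=\log s$. By Cauchy's estimates for $g^2$, one has $\partial_\tau^2\log K=O(s)$. Hence~\eqref{logf} gives
\[
\partial_\tau^2\Psi\leq-2bs+O(s)\leq-s\,.
\]
At $\tau_0=\log r_0^2$ the function $\Psi$ attains its maximum value $0$, and $r_0^2\geq f(r_0)^2\geq0.4/t_0\geq c\nu^{-4}$. By concavity, $\Psi\leq-c\nu^{-4}\min\{(\tau-\tau_0)^2,1\}$. Since $|r-r_0|\leq\min\{|\tau-\tau_0|,1\}$, we obtain~\eqref{Phi0}.
\end{proof}

We now define the test functions. Let $Y_1,\dots,Y_d$ be an orthogonal basis of the spherical harmonics of degree $\ell$, with equal norms and scaled so that $\sum Y_i^2\equiv1$. Note that $d\leq N^2$. We set
\[
G_i=g(r)\frac{x_i}r\quad(1\leq i\leq N)\,,\qquad F_i=f(r)\,Y_i\Big(\frac xr\Big)\quad(1\leq i\leq d)\,.
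\]
Let $E$ be the $(n-1)$-dimensional space of the quotients $z/U$, where $z$ is a combination of the first $n-1$ eigenfunctions, with the norm $\|\varphi\|^2:=\int_BU^2\varphi^2$. We write $\La_2$ and $\La_n$ for the differences between the second, respectively the $n$-th, eigenvalue and the first one.

The next lemma is where the dimension is used: $F_i$ is large only where the eigenfunctions have almost no mass.

\begin{lemma}\label{coupling}
If $\varphi\in E$ and $\|\varphi\|=1$, then $T:=\nabla F_i\cdot\nabla\varphi-\La_nF_i\varphi$ satisfies
\begin{equation}\label{UT}
\|UT\|_{L^2(B)}\leq\nu^Ae^{-b/4}\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{fbound}, $|T|\leq\nu^Ae^{-br^2}(|\varphi|+|\nabla\varphi|)$. Since $\int_BU^2|\nabla\varphi|^2\leq\La_n\leq\nu^A$, the region $r\geq1/2$ contributes at most $\nu^Ae^{-b/4}$. It is then enough to show that
\begin{equation}\label{agmon}
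\int_{\{r<1/2\}}U^2\big(\varphi^2+|\nabla\varphi|^2\big)\leq\nu^Ae^{-c\nu}\,.
\end{equation}
Orthogonal spherical harmonics do not interact in this integral, and each of them occurs in $E$ with at most two radial profiles, because $j_{\nu,3}>j_*$. So we may assume that $U\varphi=r^{-\nu}I(r)Y$, where $Y$ has unit $L^2$ norm, $\int_0^1I^2r\,dr=1$, and $I(r)$ is a multiple of $J_\mu(jr)$ with $\nu\leq\mu\leq j\leq1.1\nu$. By~\eqref{product}, for $r\leq2/3$,
\[
\mu\geq\frac{rI'}I=\mu-\sum_m\frac{2j^2r^2}{j_{\mu,m}^2-j^2r^2}\geq\mu-\frac{2r^2}{1-1.21r^2}\cdot\frac{j^2}{4(\mu+1)}\geq0.4\,\nu\,.
\]
In particular $I^2$ is increasing on $[0,2/3]$, so $I(0.6)^2=O(1)$, and $I(r)^2\leq I(0.6)^2(r/0.6)^{0.8\nu}$ for $r\leq0.6$. Since $U\nabla\varphi=\nabla(U\varphi)-\varphi\nabla U$, by~\eqref{Ug} the left side of~\eqref{agmon} is at most $\nu^A\int_0^{1/2}I^2r^{-1}\,dr\leq\nu^A(5/6)^{0.8\nu}$.
\end{proof}

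\subsection{The choice of the wall}\label{subwall}

Fix $N$, and put a wall of small strength $\alpha$ on $\{r=\sigma\}$, with $\sigma$ close to $r_0$. The problem still separates. Each radial eigenvalue is simple and depends smoothly on $(\alpha,\sigma)$. The radial profile is a combination of Bessel functions on each side of $\sigma$, with coefficients smooth in $(\alpha,\sigma)$, and its derivative jumps at $\sigma$ by $\alpha$ times its value. By Lemma~\ref{isolated}, for small $\alpha$ the branch issuing from $j_*^2$ is the $n$-th eigenvalue, and it exceeds the $(n-1)$-th by at least $1$.

From now on $U$, $g$, $f$, $G_i$, $F_i$, $E$, $\La_2$ and $\La_n$ refer to the ball \emph{with the wall}, with the same normalizations as before. The jumps of the derivatives cancel in a quotient of two profiles. So these quotients belong to $W^{2,\infty}(0,1)$, solve~\eqref{ode}, and have zero derivative at $r=1$. As $\alpha\to0$ they converge in $W^{2,\infty}(0,1)$ to those of Section~\ref{subball}, and the difference between the two functions $U'/U$ tends to zero uniformly. With the notation
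\[
\beta:=\frac{\nabla U}U\,,\qquad L:=\Delta+2\beta\cdot\nabla\,,
\]
we have $LG_i=-\La_2G_i$ and $LF_i=-\La_nF_i$ in $B$. Let us define
\[
\Xi_2:=1-g^2\,,\qquad\Xi_n:=f(1)^2-f^2\,,\qquad\Phi:=\Xi_2+t\,\Xi_n\,.
\]
We choose $\sigma$ and $t$ by imposing
\begin{equation}\label{contact}
\Phi(\sigma)=\Phi'(\sigma)=0\,.
\end{equation}
Both left sides are smooth functions of $(\alpha,t,\sigma)$, and they vanish at $(0,t_0,r_0)$. There, their Jacobian determinant with respect to $(t,\sigma)$ is $\Xi_n(r_0)\Phi_0''(r_0)$. It is not zero, by~\eqref{Phi0} and because $t_0\Xi_n(r_0)=-\Xi_2(r_0)<0$. The implicit function theorem then gives smooth functions $t(\alpha)$ and $\sigma(\alpha)$ solving~\eqref{contact}.

For small $\alpha$, the estimates~\eqref{Ug} and~\eqref{UT} remain true by continuity, after changing $c$ and $A$. Moreover,
\begin{gather}
0<t\leq\nu^A\,,\qquad\La_2\geq N\,,\qquad\La_n\geq\ell(\ell+N-2)\,,\label{misc}\\
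\Phi\geq\nu^{-A}\theta^2\,,\qquad\hbox{where}\quad\theta(r):=|r-\sigma|\,(1-r)\,.\label{Phi}
\end{gather}
Indeed, \eqref{misc} follows from Lemma~\ref{profiles} and~\eqref{airy}. The function $\Phi$ has double zeros at $\sigma$ and at $1$, so near these points~\eqref{Phi} follows from~\eqref{Phi0} and the uniform convergence of $\Phi''$ to $\Phi_0''$. Elsewhere it follows from the uniform convergence of $\Phi$.

Let us also check that $R_2$ decreases. Without the wall, the profile $R$ of an eigenvalue $\la$ with $\int_0^1R^2r^{N-1}dr=1$ satisfies $R'(1)^2=2\la$. Since $g(1)=1$, this gives $\int_BU^2g^2=\la_1^0/\la_2^0$. By first order perturbation theory,
\begin{equation}\label{R2}
(\log R_2)'(0)=\frac{g(r_0)^2-1}{\la_1^0}\int_{\{r=r_0\}}U^2\,d\H^{N-1}<0\,.
\end{equation}

\subsection{An identity and a Hardy inequality}

Let $\Om$ be a quasi-open set of finite measure with $\la_1(\Om)=\la_1^\alpha$, and let $u\geq0$ be a first eigenfunction with unit $L^2$ norm. We measure the distance between $u$ and $U$ by
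\[
M:=|\nabla u-u\beta|^2=U^2\,\big|\nabla(u/U)\big|^2\qquad\hbox{in }B\,.
\]
We call \emph{admissible} a radial function $\Xi$ whose profile belongs to $W^{2,\infty}(0,1)$ and satisfies $\Xi'(0)=\Xi(1)=\Xi'(1)=0$. In particular $\Xi_2$, $\Xi_n$ and $\Phi$ are admissible.

\begin{lemma}\label{identity}
For every admissible $\Xi$ one has
\[
\frac12\int_Bu^2\,L\Xi=\J(\Xi)\,,\qquad\hbox{where}\quad\J(\Xi):=\int_B\Xi\,M-\alpha\,\Xi(\sigma)\int_{\{r=\sigma\}}u^2\,d\H^{N-1}\,.
\]
\end{lemma}
\begin{proof}
Write $\la=\la_1^\alpha$. The extension of $\Xi$ by zero is of class $C^{1,1}$. Testing the equation of $u$ with $\Xi u\in H^1_0(\Om)$ we get
\[
\int_B\Xi\,|\nabla u|^2=\int_B\Big(\la\,\Xi+\frac12\Delta\Xi\Big)u^2\,.
\]
The field $\Xi\beta$ is Lipschitz on each side of the wall, and it vanishes on $\partial B$. Away from the wall ${\rm div}\,\beta=-\la-|\beta|^2$, and across the wall the radial component of $\beta$ jumps by $\alpha$. Hence
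\[
-\int_B\Xi\,\beta\cdot\nabla(u^2)=\int_B\big(\beta\cdot\nabla\Xi-\la\,\Xi-\Xi\,|\beta|^2\big)u^2+\alpha\,\Xi(\sigma)\int_{\{r=\sigma\}}u^2\,d\H^{N-1}\,.
\]
We conclude by adding the two equalities and $\int_B\Xi|\beta|^2u^2$.
\end{proof}

A bar will denote the average on the spheres centered at the origin, and we set $\rho(r):=r^{N-1}U(r)^2$.

\begin{lemma}\label{hardy}
The function $v:=u-\bar u$ satisfies $\int_Bv^2\leq\nu^A\int_B\theta^2M$.
\end{lemma}
\begin{proof}
Regard $w(r):=v(r\,\cdot)/U(r)$ as a function with values in $L^2(\mathbb S^{N-1})$. It has zero mean, so the Poincar\'e inequality on the sphere gives
\[
\int_B\theta^2M\geq\int_0^1\rho\,\theta^2\Big(|w'|^2+\frac{|w|^2}{r^2}\Big)\,,\qquad\hbox{while}\qquad\int_Bv^2=\int_0^1\rho\,|w|^2\,.
\]
Let $h(r)=(r-\sigma)(1-r)(\frac34-r)$, so that $|h|\leq\theta$. The polynomial $h'-2h/(1-r)$ has bounded coefficients, and it is at least $1/8$ at $r=\sigma$ and at $r=1$. Thus it is at least $1/8-A\theta$ on $[0,1]$. By~\eqref{Ug} we deduce
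\[
\frac{(\rho h)'}\rho\geq\frac18-\nu^A\,\frac\theta r\,.
\]
We multiply by $\rho|w|^2$ and integrate by parts. There are no boundary terms, because $v\in H^1(B)$ and $h(1)=0$. We find
\[
\frac18\int_0^1\rho|w|^2\leq\nu^A\int_0^1\rho\,\theta\,\frac{|w|^2}r+2\int_0^1\rho\,\theta\,|w|\,|w'|\,,
\]
and the claim follows from Young's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

We can now put everything together.

\begin{proof}[Proof of Proposition~\ref{key}]
The statements on $R_2$ and $R_n$ follow from Section~\ref{subwall} and~\eqref{R2}. Suppose that $\Om$ satisfies~\eqref{both}, with $\alpha>0$ small. After rescaling,
\[
\la_1(\Om)=\la_1^\alpha\,,\qquad\la_2(\Om)-\la_1(\Om)\geq\La_2\,,\qquad\la_n(\Om)-\la_1(\Om)\geq\La_n\,.
\]
We extend $U$ by zero outside $B$. We extend $G_i$, $F_i$ and the elements of $E$ so that they are constant along rays outside $B$. They become bounded Lipschitz functions on $\R^N$, with bounds uniform in $\alpha$. For any such function $\varphi$ we have $u\varphi\in H^1_0(\Om)$ and
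\begin{equation}\label{gs}
\int|\nabla(u\varphi)|^2-\la_1(\Om)\int u^2\varphi^2=\int u^2|\nabla\varphi|^2\,.
\end{equation}
The continuous field $y\mapsto\int u(x+y)^2G(x)\,dx$, where $G=(G_1,\dots,G_N)$, is close to $-y/|y|$ for large $|y|$. By Brouwer's theorem it has a zero. So, after translating $\Om$, we may assume that $\int u^2G_i=0$ for every $i$. Let us define
\begin{gather*}
X_2:=\sum_{i=1}^N\int u^2\big(|\nabla G_i|^2-\La_2G_i^2\big)\,,\qquad X_n:=\sum_{i=1}^d\int u^2\big(|\nabla F_i|^2-\La_nF_i^2\big)\,,\\
\mathcal D:=\int_B\Phi M+\int_{\R^N\setminus B}u^2\,.
\end{gather*}
Our goal is to prove that $\mathcal D=0$.

\smallskip\noindent\emph{Step 1. The two sums.}
Since $uG_i$ is orthogonal to $u$, formula~\eqref{gs} gives $X_2\geq0$. In $B$ we have
\[
\sum_i\big(|\nabla G_i|^2-\La_2G_i^2\big)=-\frac12L\Xi_2\,,\qquad\sum_i\big(|\nabla F_i|^2-\La_nF_i^2\big)=-\frac12L\Xi_n\,.
\]
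Hence, by Lemma~\ref{identity},
\begin{align}
X_2&=-\J(\Xi_2)-\int_{\R^N\setminus B}\Big(\La_2-\frac{N-1}{r^2}\Big)u^2\,,\label{X2}\\
X_n&=-\J(\Xi_n)-f(1)^2\int_{\R^N\setminus B}\Big(\La_n-\frac{\ell(\ell+N-2)}{r^2}\Big)u^2\,.\notag
\end{align}
Since $\Phi(\sigma)=0$, we have $\J(\Phi)=\int_B\Phi M$. Recalling~\eqref{misc}, we obtain
\begin{equation}\label{sum}
X_2+\mathcal D\leq-tX_n\,.
\end{equation}

\smallskip\noindent\emph{Step 2. The function $u$ is close to $U$.}
From~\eqref{X2}, the inequality $X_2\geq0$ and the trace inequality on $\{r=\sigma\}$, we get
\begin{equation}\label{apriori}
\int_B\Xi_2M+\int_{\R^N\setminus B}u^2\leq C\alpha\,.
\end{equation}
Both $\Phi$ and $\theta^2$ are at most $C\,\Xi_2$, by~\eqref{Ug}. Thus $\mathcal D\leq C\alpha$, and $\int_Bv^2\leq C\alpha$ by Lemma~\ref{hardy}. For $q:=\bar u/U$, the one-dimensional Hardy inequalities on $(0,1/2)$ and on $(1/2,1)$ give
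\[
\int_0^1r^{N-1}(1-r)^2\,\big|q-q(1/2)\big|^2\leq C\int_0^1r^{N-1}(1-r)^4\,|q'|^2\leq C\int_B\Xi_2M\,.
\]
Since $U$ is comparable to $1-r$, it follows that $\|u-q(1/2)U\|_{L^2(\R^N)}^2\leq C\alpha$. Both $u$ and $U$ are nonnegative with unit norm, so
\begin{equation}\label{close}
\|u-U\|_{L^2(\R^N)}\leq C\sqrt\alpha\,.
\end{equation}

\smallskip\noindent\emph{Step 3. A lower bound for $X_n$.}
Consider the bilinear form
\[
Q(\varphi,\psi):=\int u^2\big(\nabla\varphi\cdot\nabla\psi-\La_n\varphi\psi\big)\,,
\]
and let $Q_U$ be the same form with $U$ in place of $u$. For $\varphi\in E$ we have $Q_U(F_i,\varphi)=0$. We also have $Q_U(\varphi,\varphi)\leq-\|\varphi\|^2$, because $\la_n^\alpha-\la_{n-1}^\alpha\geq1$. By~\eqref{close}, for small $\alpha$,
\begin{equation}\label{defm}
Q(\varphi,\varphi)\leq-\frac12\|\varphi\|^2\quad\hbox{on }E\,,\qquad\mathfrak m:=\max_{i}\ \max_{\varphi\in E,\ \|\varphi\|=1}|Q(F_i,\varphi)|\leq C\sqrt\alpha\,.
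\end{equation}
The form $Q$ cannot be negative definite on the $n$-dimensional space $E\oplus\R F_i$. Otherwise, \eqref{gs} and the min-max principle would give $\la_n(\Om)<\la_1(\Om)+\La_n$. Therefore there is $\varphi\in E$ with
\[
0\leq Q(F_i+\varphi,F_i+\varphi)\leq Q(F_i,F_i)+2\mathfrak m\|\varphi\|-\frac12\|\varphi\|^2\leq Q(F_i,F_i)+2\mathfrak m^2\,.
\]
Summing over $i$ and using~\eqref{sum}, we find
\begin{equation}\label{upper}
X_2+\mathcal D\leq2td\,\mathfrak m^2\,.
\end{equation}

\smallskip\noindent\emph{Step 4. An upper bound for $\mathfrak m$.}
Fix $i$ and $\varphi\in E$ with $\|\varphi\|=1$, and let $T=\nabla F_i\cdot\nabla\varphi-\La_nF_i\varphi$, so that $|T|\leq C$. We split
\begin{equation}\label{split}
Q(F_i,\varphi)=\int_{\R^N\setminus B}u^2\,T+\int_Bu^2\,\overline T+\int_Bu^2\,\big(T-\overline T\big)\,.
\end{equation}
The first term is bounded by $C\mathcal D$.

For the second term, note that $\int_0^1\rho\,\overline T=0$, because $Q_U(F_i,\varphi)=0$. Define $\Xi$ by
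\[
\Xi(1)=0\,,\qquad\Xi'(r)=\frac2{\rho(r)}\int_0^r\rho\,\overline T=-\frac2{\rho(r)}\int_r^1\rho\,\overline T\,.
\]
Then $|\Xi'|\leq Cr(1-r)$ and $|\Xi''|\leq C$, so $\Xi$ is admissible, and $L\Xi=2\overline T$. By Lemma~\ref{identity} the second term equals $\J(\Xi)$. Write $\Xi=\gamma\,\Xi_2+\Xi_0$ with $\gamma=\Xi(\sigma)/\Xi_2(\sigma)$, so that $|\gamma|\leq C$ and $\Xi_0(\sigma)=0$. By~\eqref{X2}, $|\J(\Xi_2)|\leq X_2+C\mathcal D$. By~\eqref{Ug} and~\eqref{Phi},
\[
|\Xi_0|\leq C\,|r-\sigma|\,(1-r)^2\leq C\sqrt{\Phi\,\Xi_2}\,.
\]
The Cauchy--Schwarz inequality and~\eqref{apriori} then give $|\J(\Xi_0)|\leq C\sqrt{\alpha\mathcal D}$. Hence
\[
\bigg|\int_Bu^2\,\overline T\bigg|\leq C(X_2+\mathcal D)+C\sqrt{\alpha\mathcal D}\,.
\]

For the third term, we use that $v$ and $T-\overline T$ have zero spherical averages. We get
\[
\int_Bu^2\big(T-\overline T\big)=2\int_BUvT+\int_B\big(2(\bar u-U)+v\big)\,v\,\big(T-\overline T\big)\,.
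\]
By Lemma~\ref{hardy} and~\eqref{Phi}, $\|v\|_{L^2(B)}\leq\nu^A\sqrt{\mathcal D}$. So, by~\eqref{UT} and~\eqref{close}, the third term is bounded by $\big(\nu^Ae^{-b/4}+C\sqrt\alpha\big)\sqrt{\mathcal D}$.

Inserting the three estimates in~\eqref{split}, we obtain
\[
\mathfrak m\leq\big(\nu^Ae^{-b/4}+C\sqrt\alpha\big)\sqrt{\mathcal D}+C(X_2+\mathcal D)\,.
\]
By~\eqref{upper} and~\eqref{defm} the last term is at most $C\sqrt\alpha\,\mathfrak m$, and for small $\alpha$ it can be absorbed. Thus
\begin{equation}\label{lower}
\mathfrak m\leq2\big(\nu^Ae^{-b/4}+C\sqrt\alpha\big)\sqrt{\mathcal D}\,.
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.}
Since $X_2\geq0$ and $td\leq\nu^A$, the inequalities~\eqref{upper} and~\eqref{lower} give
\[
\mathcal D\leq\big(\nu^Ae^{-b/2}+C\alpha\big)\,\mathcal D\,.
\]
Here $A$ is absolute and $b\geq c\nu^{1/3}$, so $\nu^Ae^{-b/2}\leq1/4$ for every sufficiently large $N$. For such an $N$, we take $\alpha_0$ so small that all the previous steps apply and $C\alpha_0\leq1/4$. This choice does not depend on $\Om$. Then $\mathcal D=0$.

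This means that $u=0$ outside $B$ and that $M=0$ almost everywhere in $B$. Hence $u/U$ is constant in $B$, and $u=U$. But then Lemma~\ref{identity} with $\Xi=\Xi_2$ gives
\[
-\alpha\,\Xi_2(\sigma)\int_{\{r=\sigma\}}U^2\,d\H^{N-1}=\frac12\int_BU^2L\Xi_2=\frac12\int_B{\rm div}\big(U^2\nabla\Xi_2\big)=0\,,
\]
which is impossible because $\alpha>0$.
\end{proof}

\section{Proof of Theorem~\ref{box}}\label{secB}

In this section the points of $D$ are written $(x,y)\in(0,\pi)\times\omega$. We set $\mu=\la_1(\omega)$, we call $\chi>0$ the corresponding normalized eigenfunction, and we let $\Sigma=\{\pi/2\}\times\omega$. Fix any $\alpha>0$. The equation
\[
2\sqrt e\,\cot\Big(\frac\pi2\sqrt e\Big)=-\alpha
\]
has exactly one solution $e_1\in(1,4)$ and one solution $e_3\in(9,16)$. For $i=1,3$, let
\[
h_i(x):=\frac{\sin\big(\sqrt{e_i}\,\min\{x,\pi-x\}\big)}{\sin(\sqrt{e_i}\,\pi/2)}\,.
\]
Then $h_i(\pi/2)=1$, and an integration by parts gives
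\begin{equation}\label{energy1d}
\int_0^\pi(h_i')^2-e_ih_i^2=-\alpha\,.
\end{equation}
The functions $h_1$, $\sin2x$ and $h_3$ are the first three eigenfunctions of the interval with a wall of strength $\alpha$ at $\pi/2$. Since $\la_2(\omega)-\mu\geq15$, the first three eigenvalues of $D$ with a wall of strength $\alpha$ on $\Sigma$ are
\begin{equation}\label{triple}
\mu+e_1\,,\qquad\mu+4\,,\qquad\mu+e_3\,.
\end{equation}
We show that no set has these eigenvalues. First, the value of the second one confines all the holes to $\Sigma$.

\begin{lemma}\label{confine}
If $\Om\subseteq D$ is quasi-open and $\la_2(\Om)=\mu+4$, then $H^1_0(D\setminus\Sigma)\subseteq H^1_0(\Om)$.
\end{lemma}
\begin{proof}
The second eigenvalue of $D$ is $\mu+4$, and it is simple, with eigenfunction $\sin(2x)\chi(y)$. The span of the first two eigenfunctions of $\Om$ contains a nonzero function orthogonal to the first eigenfunction of $D$. Its Rayleigh quotient is at most $\mu+4$, so it is a multiple of $\sin(2x)\chi(y)$. This function therefore belongs to $H^1_0(\Om)$. Since it vanishes nowhere in $D\setminus\Sigma$, the set $\Om$ contains $D\setminus\Sigma$ up to a set of zero capacity.
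\end{proof}

Second, for a given first eigenvalue, holes on $\Sigma$ raise the third eigenvalue strictly less than a uniform wall does.

\begin{lemma}\label{third}
If $\Om\subseteq D$ is quasi-open, $\la_1(\Om)=\mu+e_1$ and $\la_2(\Om)=\mu+4$, then $\la_3(\Om)<\mu+e_3$.
\end{lemma}
\begin{proof}
Let $Q_i(z):=\int_D|\nabla z|^2-(\mu+e_i)z^2$ for $i=1,3$, and let $u$ be a first eigenfunction of $\Om$. Write $u=h(x)\chi(y)+v$, with $v(x,\cdot)$ orthogonal to $\chi$ for almost every $x$. Then $v$ is orthogonal, for both forms, to every function $\psi(x)\chi(y)$ with $\psi\in H^1_0(0,\pi)$. By Lemma~\ref{confine}, $h$ solves $-h''=e_1h$ on each half of $(0,\pi)$, hence $h=\gamma h_1$ for some $\gamma\in\R$.

We claim that $v\neq0$. Otherwise $u$ would vanish nowhere in $D$, so $\Om$ would coincide with $D$ up to zero capacity, and $\la_1(\Om)$ would be $\mu+1$.

By~\eqref{energy1d} we have $0=Q_1(u)=-\alpha\gamma^2+Q_1(v)$. Consider
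\[
z:=\gamma h_3\chi+v=u+\gamma(h_3-h_1)\chi\,,
\]
which belongs to $H^1_0(\Om)$ by Lemma~\ref{confine}, because $h_3-h_1$ vanishes at $\pi/2$. Again by~\eqref{energy1d},
\[
Q_3(z)=-\alpha\gamma^2+Q_3(v)=-(e_3-e_1)\int_Dv^2<0\,.
\]
Let $z_-$ and $z_+$ be the restrictions of $\sin(2x)\chi(y)$ to the two halves of $D$, extended by zero. They belong to $H^1_0(\Om)$, they have disjoint supports, and $Q_3(z_\pm)<0$ because $e_3>4$. They are also $Q_3$-orthogonal to $z$, since $-h_3''=e_3h_3$ on each half of the interval. Thus $Q_3$ is negative definite on the three-dimensional span of $z$, $z_-$ and $z_+$, and the min-max principle gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{box}]
By Theorem~\ref{density}, the triple~\eqref{triple} is a limit of triples of eigenvalues of open subsets of $D$. By Lemma~\ref{third}, it is not attained by any quasi-open subset of $D$. The squared distance from this triple is then a quadratic polynomial with infimum zero and no minimizer.
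\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.S. Ashbaugh, R.D. Benguria, A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions, Ann. of Math. {\bf 135} (1992), 601--628.

\bibitem{BNP} L. Brasco, C. Nitsch, A. Pratelli, On the boundary of the attainable set of the Dirichlet spectrum, Z. Angew. Math. Phys. {\bf 64} (2013), 591--597.

\bibitem{Bucur} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, Arch. Ration. Mech. Anal. {\bf 206} (2012), 1073--1083.

\bibitem{BB} D. Bucur, G. Buttazzo, Variational Methods in Shape Optimization Problems, Birkh\"auser, 2005.

\bibitem{BBF} D. Bucur, G. Buttazzo, I. Figueiredo, On the attainable eigenvalues of the Laplace operator, SIAM J. Math. Anal. {\bf 30} (1999), 527--536.

\bibitem{Bu} G. Buttazzo, Spectral optimization problems, Rev. Mat. Complut. {\bf 24} (2011), 277--322.

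\bibitem{BDM91} G. Buttazzo, G. Dal Maso, Shape optimization for Dirichlet problems: relaxed formulation and optimality conditions, Appl. Math. Optim. {\bf 23} (1991), 17--49.

\bibitem{BDM93} G. Buttazzo, G. Dal Maso, An existence result for a class of shape optimization problems, Arch. Ration. Mech. Anal. {\bf 122} (1993), 183--195.

\bibitem{DMM} G. Dal Maso, U. Mosco, Wiener's criterion and $\Gamma$-convergence, Appl. Math. Optim. {\bf 15} (1987), 15--63.

\bibitem{H} A. Henrot, Extremum Problems for Eigenvalues of Elliptic Operators, Birkh\"auser, 2006.

\bibitem{HSZZ} L.-H. Huang, Z. Song, Y. Zhou, W. Zou, On the planar Payne--P\'olya--Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues, preprint arXiv:2611.40467 (2026).

\bibitem{LY} M. Levitin, R. Yagudin, Range of the first three eigenvalues of the planar Dirichlet Laplacian, LMS J. Comput. Math. {\bf 6} (2003), 1--17.

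\bibitem{LTZ} Y. Li, Q. Tang, H. Zhang, The Ashbaugh--Benguria reciprocal-gap conjecture for Dirichlet eigenvalues, preprint arXiv:2607.01135 (2026).

\bibitem{MP} D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral problems, J. Math. Pures Appl. {\bf 100} (2013), 433--453.

\bibitem{NIST} F.W.J. Olver, D.W. Lozier, R.F. Boisvert, C.W. Clark (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Wa} G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd edition, Cambridge University Press, 1944.

\bibitem{We} H.F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. {\bf 5} (1956), 633--636.

\end{thebibliography}

\end{document}
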